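\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\noin}{\noindent}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ten}{\mathrm{Ten}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Uniform almost-source algebras \\ and non-uniform source algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
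\maketitle

\begin{abstract}
\noin We decide two conjectures of Barker and Gelvin. We prove that every
$p$-block of a finite group has an almost-source algebra with a basis of
units permuted by the defect group on the left and on the right. There is a
least such algebra, and its basis is a characteristic biset for the fusion
system. We show that an almost-source algebra has a stable basis of units if
and only if its stable bases are semicharacteristic. For source algebras,
these properties can fail. For every prime $p$, we give counterexamples among
principal blocks and among blocks of solvable groups, and we determine the
least possible order of the defect group of a counterexample.

\smallskip
\noin {\it 2020 Mathematics Subject Classification:} 20C20.

\smallskip
\noin {\it Keywords:} source algebra, almost-source algebra, pointed group,
fusion system, characteristic biset
\end{abstract}

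\section{Introduction}

Each isomorphism in the fusion system of a block is induced by a unit of the
block algebra, since it is induced by a group element. On passing to a source
algebra, those group elements are lost. Barker and Gelvin \cite{BG22}
conjectured that suitable units can nevertheless be found in the source
algebra or, failing that, in some almost-source algebra. We shall disprove
the stronger conjecture and prove the weaker one.

Let $\FF$ be an algebraically closed field of prime characteristic $p$, and
let $\cO$ be either $\FF$ or a complete discrete valuation ring with residue
field $\FF$. All algebras and modules are finitely generated over $\cO$. Our
general references are Linckelmann \cite{Lin18} and Th\'evenaz \cite{The95}.
Results in \cite{BG22} are numbered as in its arXiv version of March 2021.

Let $G$ be a finite group, $b$ a block of $\cO G$ and $B = \cO G b$. Fix a
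maximal $b$-Brauer pair $(D, b_D)$. For $P \leq D$, let $b_P$ be the block of
$\FF C_G(P)$ such that $(P, b_P) \leq (D, b_D)$. Let $\cF$ be the associated
fusion system on $D$. An {\bf almost-source idempotent} is an idempotent
$\ell \in B^D$ such that $\br_D(\ell) \neq 0$ and
$\br_P(\ell) b_P = \br_P(\ell)$ for all $P \leq D$. The interior $D$-algebra
$A = \ell B \ell$ is then an {\bf almost-source algebra}. When $\ell$ is
primitive in $B^D$, we speak of a {\bf source idempotent} and a {\bf source
algebra}.

The algebra $A$ has a basis $\Omega$ stabilized by the left and right actions
of $D$. Both actions on $\Omega$ are free, and the biset $\Omega$ is unique
up to isomorphism. Following \cite{BG22}, we call $A$ {\bf uniform} when
$\Omega$ can be chosen inside the unit group $A^\times$.

For an isomorphism $\phi : Q \to P$ between subgroups of $D$, put
$\Delta(\phi) = \{ (\phi(y), y) : y \in Q \}$ and
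$\Delta(P) = \Delta(\mathrm{id}_P)$. We write $A^\phi$ for the set of
$a \in A$ such that $\phi(y) a = a y$ for all $y \in Q$, and likewise for
other interior $D$-algebras. The biset $\Omega$ is
{\bf $\cF$-semicharacteristic} when the isomorphisms $\phi : Q \to P$ with
$\Omega^{\Delta(\phi)} \neq \emptyset$ are precisely the $\cF$-isomorphisms
and, for each of them,
$$|\Omega^{\Delta(P)}| = |\Omega^{\Delta(\phi)}| = |\Omega^{\Delta(Q)}| \; .$$
It is {\bf $\cF$-characteristic} when, in addition, $|\Omega|/|D|$ is coprime
to $p$. Our starting point is the next theorem. Part (1) is contained in
\cite[Theorems 1.2, 5.2]{BG22}. Part (2) is \cite[8.7.11]{Lin18}, in the form
given in \cite[Theorem 1.1]{BG22}.

\begin{thm} \label{known}
{\rm (Barker--Gelvin, Linckelmann.)}
Let $A$ be an almost-source algebra of $B$.

\noin {\bf (1)} $A$ is uniform if and only if
$A^\times \cap A^\phi \neq \emptyset$ for every $\cF$-isomorphism $\phi$.

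\noin {\bf (2)} If $A$ is uniform, then its $D {\times} D$-stable bases are
$\cF$-semicharacteristic.
\end{thm}

Conjecture 1.3 of \cite{BG22} predicts that some almost-source algebra of $B$
is uniform. Conjecture 1.6 predicts that the source algebras are uniform. In
\cite{BG22}, the former is proved for blocks of $p$-solvable groups and for
blocks of principal type, and the latter is proved when $\cF = N_\cF(D)$, in
particular when $D$ is abelian. Cocone\c{t} and Todea \cite{CT22, CT26} have
since studied reductions of the latter conjecture and have checked it for
various blocks of sporadic groups. The earlier preprint \cite{BG19} makes the
ostensibly weaker conjecture that the stable bases of a source algebra are
$\cF$-characteristic. It attributes to Linckelmann the suggestion of allowing
almost-source algebras.

Our first result proves \cite[Conjecture 1.3]{BG22} for all blocks. For
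idempotents $e$ and $f$, we write $e \leq f$ when $ef = e = fe$.

\begin{thm} \label{exist}
Every block algebra has a uniform almost-source algebra. More precisely,
there is an almost-source idempotent $\ell_0 \in B^D$, unique up to
conjugation in $B^D$, with the following properties.

\noin {\bf (1)} The algebra $\ell_0 B \ell_0$ is uniform.

\noin {\bf (2)} If $\ell$ is an almost-source idempotent and $\ell B \ell$ is
uniform, then ${}^v \ell_0 \leq \ell$ for some $v \in (B^D)^\times$.

\noin Moreover, the $D {\times} D$-stable bases of $\ell_0 B \ell_0$ are
$\cF$-characteristic.
\end{thm}

In fact, Theorem \ref{class} classifies the almost-source idempotents that
yield uniform algebras. The method is adapted from Reeh's proof \cite{Ree15}
that the monoid of fusion-stable finite sets is free, and from the treatment
of minimal characteristic bisets by Gelvin--Reeh \cite{GR15}. Local pointed
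groups take the place of subgroups, and multiplicities take the place of
numbers of fixed points. There is one further difficulty. Orbits can be added
to a $D$-set at will, whereas $B^D$ has only a limited supply of mutually
orthogonal idempotents. We must show that the supply suffices.

The second result includes the converse of Theorem \ref{known}(2). It shows
that the conjecture on characteristic bisets in \cite{BG19} is equivalent,
block by block, to the conjecture on uniformity of source algebras.

\begin{thm} \label{converse}
Let $A$ be an almost-source algebra of $B$ and let $\Omega$ be a
$D {\times} D$-stable basis for $A$. For every $\cF$-isomorphism
$\phi : Q \to P$, we have
$$2 \, |\Omega^{\Delta(\phi)}| \leq
  |\Omega^{\Delta(P)}| + |\Omega^{\Delta(Q)}| \; .$$
Furthermore, the following conditions are equivalent.

\noin {\bf (a)} $A$ is uniform.

\noin {\bf (b)} $\Omega$ is $\cF$-semicharacteristic.

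\noin {\bf (c)} Equality holds above for every $\cF$-isomorphism $\phi$.
\end{thm}

Both of those conjectures on source algebras are false, at every prime.

\begin{thm} \label{counter}
Let $p$ be any prime.

\noin {\bf (1)} Let $G$ be $\SL_3(3)$ if $p = 2$, the symmetric group
$S_{27}$ if $p = 3$, and $S_{p^2}$ if $p \geq 5$. Then the source algebras of
the principal $p$-block of $G$ are not uniform.

\noin {\bf (2)} Some solvable group has a $p$-block whose source algebras are
not uniform.

\noin {\bf (3)} Among the $p$-blocks with non-uniform source algebras, the
least order of a defect group is $p^3$ if $p$ is odd, and $16$ if $p = 2$.
\end{thm}

This also answers \cite[Question 6.2]{BG22} negatively: an interior
$D$-algebra with a bifree $D {\times} D$-stable basis need not have a stable
basis of units. The classification of finite simple groups is used only to
exclude the order $8$ in part (3).

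One matter raised in \cite[Section 7]{BG22} is settled here only in part.
That is the question of divisibility, namely, whether
$\Omega^{\Delta(\phi)} \neq \emptyset$ for every $\cF$-isomorphism $\phi$.
Theorem \ref{exist} shows that this holds for some almost-source algebra of
every block. We do not decide whether it holds for every source algebra.

Sections \ref{sdef} and \ref{sstab} concern algebras acted on by a $p$-group,
and make no reference to blocks. Theorems \ref{exist} and \ref{converse} are
proved in Sections \ref{sblock} and \ref{scartan}. The last two sections
prove Theorem \ref{counter}.

\section{Defects and multiplicities} \label{sdef}

In this section, $D$ is any finite $p$-group and $B$ is any $D$-algebra. By
the order of a pointed group, we mean the order of the underlying group.

For $P \leq D$, let $\cK(P)$ be the free abelian group on the points of $P$
on $B$, partially ordered by comparison of coefficients. An idempotent
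$e \in B^P$ has a class $[e] \in \cK(P)$, in which the coefficient of a point
$\alpha$ is the number of elements of $\alpha$ in a primitive decomposition
of $e$. Idempotents $e$ and $f$ are conjugate in $B^P$ if and only if
$[e] = [f]$. Some conjugate $e'$ of $e$ satisfies $e' \leq f$ if and only if
$[e] \leq [f]$. The classes of the idempotents are the elements $x$ such that
$0 \leq x \leq [1]$.

For $Q \leq P$, the inclusion $B^P \subseteq B^Q$ induces an additive
order-preserving map $\res_Q : \cK(P) \to \cK(Q)$. Given a local point
$\delta$ of $Q$ and $x \in \cK(P)$, we let $m(Q_\delta, x)$ be the
coefficient of $\delta$ in $\res_Q(x)$. This number is unchanged when
$Q_\delta$ is replaced by a $P$-conjugate. For a point $\alpha$ of $P$, the
number $m(Q_\delta, \alpha)$ is the relative multiplicity considered in
\cite{BG22}. It is non-zero if and only if $Q_\delta \leq P_\alpha$.

We say that $P_\alpha$, or just $\alpha$, has {\bf defect} $Q_\delta$ when
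$Q_\delta$ is maximal among the local pointed subgroups of $P_\alpha$. We
need three known facts. The first is in \cite[Section 18]{The95}. The second
is \cite[Theorem 3.1, Remark 3.2]{BG22}. The third is the
Burry--Carlson--Puig Theorem \cite[20.4]{The95}.

\begin{thm} \label{facts}
Let $Q \leq P \leq D$, let $\delta$ be a local point of $Q$ on $B$, and put
$N = N_P(Q_\delta)$.

\noin {\bf (1)} The defects of any point of $P$ form one $P$-conjugacy class.

\noin {\bf (2)} At most one point $\alpha$ of $P$ has defect $Q_\delta$. For
such $\alpha$, we have $m(Q_\delta, \alpha) = |N : Q|$.

\noin {\bf (3)} If $Q_\delta \leq N_\beta \leq P_\alpha$, then $N_\beta$ has
defect $Q_\delta$ if and only if $P_\alpha$ does.
\end{thm}

For $Q \leq M \leq P$ and $x \in \cK(P)$, let $c_M(Q_\delta, x)$ be the
coefficient, in $\res_M(x)$, of the point of $M$ with defect $Q_\delta$. If
there is no such point, we put $c_M(Q_\delta, x) = 0$. As a function of $x$,
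this too is additive and order-preserving. For an integer $n \geq 0$, let
$x_{>n}$ be obtained from $x$ by deleting the points whose defects have order
at most $n$.

\begin{lem} \label{marks}
Let $Q_\delta$, $P$, $N$ be as in Theorem \ref{facts}, and let
$x \in \cK(P)$.

\noin {\bf (1)} We have $m(Q_\delta, x) = |N : Q| \, c_P(Q_\delta, x) +
m(Q_\delta, x_{>|Q|})$.

\noin {\bf (2)} We have $c_N(Q_\delta, x) = c_P(Q_\delta, x)$.

\noin {\bf (3)} If $m(R_\epsilon, x) = 0$ for every local pointed group
$R_\epsilon$ with $R \leq P$ and $|R| > n$, then $x_{>n} = 0$.
\end{lem}

\begin{proof}
If $Q_\delta \leq P_\alpha$, then either $\alpha$ has defect $Q_\delta$ or
else its defects have order greater than $|Q|$. So (1) follows from Theorem
\ref{facts}(2).

For (2), we may assume that $x$ is a point $\alpha$. If $\alpha$ does not
have defect $Q_\delta$, then both sides vanish, by Theorem \ref{facts}(3).
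Suppose $\alpha$ has defect $Q_\delta$. Then so does every $N_\beta$ with
$Q_\delta \leq N_\beta \leq P_\alpha$. Applying Theorem \ref{facts}(2) to $P$
and to $N$, we obtain
$$|N : Q| = m(Q_\delta, \alpha) = |N : Q| \, c_N(Q_\delta, \alpha) \; .$$
So both sides of (2) are equal to $1$.

If $x_{>n} \neq 0$, choose a point occurring in $x$ with a defect
$R_\epsilon$ of greatest order. Then $|R| > n$ and, by (1),
$m(R_\epsilon, x) \neq 0$. This proves (3).
\end{proof}

\section{Stable idempotents} \label{sstab}

Now let $B$ be an interior $D$-algebra and $\cF$ a saturated fusion system on
$D$. For the whole of this section, we assume that
$B^\times \cap B^\phi \neq \emptyset$ for every $\cF$-isomorphism $\phi$. We
shall classify the idempotents $e \in B^D$ such that $eBe$ inherits this
property.

Let $\phi : Q \to P$ be an $\cF$-isomorphism and
$u \in B^\times \cap B^\phi$. We have
${}^u({}^y a) = {}^{\phi(y)}({}^u a)$ for $y \in Q$ and $a \in B$. Thus,
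identifying $Q$ with $P$ via $\phi$, conjugation by $u$ is an isomorphism
from the $Q$-algebra $B$ to the $P$-algebra $B$. It sends each pointed group
$R_\epsilon$ with $R \leq Q$ to a pointed group $\phi(R_\epsilon)$, and it
induces an isomorphism $\phi : \cK(Q) \to \cK(P)$. Locality, inclusions,
defects and multiplicities are preserved. Any two choices of $u$ differ by a
unit of $B^P$, so these maps depend only on $\phi$. They are compatible with
composition and restriction of $\cF$-isomorphisms, and they extend the usual
conjugation action of $D$. In the language of \cite{BG22}, $\phi$ restricts
to an isofusion $R_\epsilon \to \phi(R_\epsilon)$.

We call $R_\epsilon$ and $\phi(R_\epsilon)$ {\bf $\cF$-conjugate}. An element
$x \in \cK(D)$ is {\bf stable above $n$} when
$m(Q_\delta, x) = m(P_\gamma, x)$ for all $\cF$-conjugate local pointed
groups $Q_\delta$ and $P_\gamma$ of order greater than $n$. We call $x$
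{\bf stable} when it is stable above $0$.

\begin{lem} \label{units}
Let $e$ be an idempotent of $B^D$ and $A = eBe$. Then $[e]$ is stable if and
only if $A^\times \cap A^\phi \neq \emptyset$ for every $\cF$-isomorphism
$\phi$. In particular, $[1]$ is stable.
\end{lem}

\begin{proof}
Let $\phi : Q \to P$ and $u$ be as above. For local $R_\epsilon$ with
$R \leq Q$, we have $m(\phi(R_\epsilon), [{}^u e]) = m(R_\epsilon, [e])$.
Apply Lemma \ref{marks}(3), with $n = 0$, to $[{}^u e] - [e] \in \cK(P)$. We
find that $[e]$ is stable if and only if, for every $\phi$, the idempotents
$e$ and ${}^u e$ are conjugate in $B^P$.

If ${}^{vu} e = e$ with $v \in (B^P)^\times$, then
$evu \in A^\times \cap A^\phi$. Conversely, let $w \in A^\times \cap A^\phi$,
with inverse $w'$ in $A$. Then $w u^{-1}$ and $u w'$ belong to $B^P$, and
their products in the two orders are $e$ and ${}^u e$. So those two
idempotents are associate, hence conjugate, in $B^P$.
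\end{proof}

\begin{lem} \label{reps}
Every $\cF$-conjugacy class of local pointed groups has a member $P_\gamma$
such that, for each member $Q_\delta$, there is an $\cF$-isomorphism $\phi$
with domain $N_D(Q_\delta)$ satisfying $\phi(Q_\delta) = P_\gamma$.
\end{lem}

\begin{proof}
Choose a member $P_\gamma$ with $P$ fully $\cF$-normalized. By saturation,
$P$ is fully $\cF$-centralized and $\Aut_D(P)$ is a Sylow $p$-subgroup of
$E = \Aut_\cF(P)$. Replacing $\gamma$ by an $E$-conjugate, we may assume that
$\Aut_D(P)$ contains a Sylow $p$-subgroup of the stabilizer $E_\gamma$.

Let $\psi : Q \to P$ be an $\cF$-isomorphism with
$\psi(Q_\delta) = P_\gamma$, and put $N = N_D(Q_\delta)$. Then
$\psi \Aut_N(Q) \psi^{-1}$ is a $p$-subgroup of $E_\gamma$. After composing
$\psi$ with an element of $E_\gamma$, we may assume that this subgroup is
contained in $\Aut_D(P)$. By the extension axiom, $\psi$ extends to $N$.
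\end{proof}

Fix a set $\cX$ consisting of one such $P_\gamma$ from each $\cF$-conjugacy
class of local pointed groups. The next lemma measures the failure of
stability at the greatest order where it can fail.

\begin{lem} \label{key}
Let $Q_\delta$ be a local pointed group, $N = N_D(Q_\delta)$ and
$\phi : N \to M$ an $\cF$-isomorphism. Put $P_\gamma = \phi(Q_\delta)$. If
$x \in \cK(D)$ is stable above $|Q|$, then
$$m(P_\gamma, x) - m(Q_\delta, x) = |N : Q| \,
  \big( c_M(P_\gamma, x) - c_D(Q_\delta, x) \big) \; .$$
In particular, if $x$ is stable, then $c_D(Q_\delta, x) = c_M(P_\gamma, x)$.
\end{lem}

\begin{proof}
Let $y = \phi^{-1}(\res_M(x)) - \res_N(x)$ in $\cK(N)$. For every local
pointed group $R_\epsilon$ with $R \leq N$, we have
$$m(R_\epsilon, y) = m(\phi(R_\epsilon), x) - m(R_\epsilon, x) \; .$$
This vanishes when $|R| > |Q|$. By parts (3) and (1) of Lemma \ref{marks},
$y_{>|Q|} = 0$ and $m(Q_\delta, y) = |N : Q| \, c_N(Q_\delta, y)$. By part
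(2) of that lemma,
$$c_N(Q_\delta, y) = c_M(P_\gamma, x) - c_N(Q_\delta, x)
  = c_M(P_\gamma, x) - c_D(Q_\delta, x) \; .$$
The required equality follows.
\end{proof}

\begin{thm} \label{param}
With the notation above:

\noin {\bf (1)} Given stable $x, y \in \cK(D)$, then $x \leq y$ if and only
if $c_D(P_\gamma, x) \leq c_D(P_\gamma, y)$ for all $P_\gamma \in \cX$.

\noin {\bf (2)} For each $P_\gamma \in \cX$, let $a(P_\gamma)$ be an integer
with $0 \leq a(P_\gamma) \leq c_D(P_\gamma, [1])$. Then there is an
idempotent $e \in B^D$, unique up to conjugation, such that $[e]$ is stable
and $c_D(P_\gamma, [e]) = a(P_\gamma)$ for all $P_\gamma \in \cX$.
\end{thm}

\begin{proof}
One direction of (1) is trivial. For the other, replacing $y$ by $y - x$, we
may assume that $x = 0$. Write $y = \sum_\alpha y_\alpha \alpha$. Suppose
some coefficient is negative, and choose $Q_\delta$ of greatest order such
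that $c_D(Q_\delta, y) < 0$. Let $P_\gamma \in \cX$ be $\cF$-conjugate to
$Q_\delta$, and let $\phi : N_D(Q_\delta) \to M$ be as in Lemma \ref{reps}.
By Lemma \ref{key},
$$c_D(Q_\delta, y) = \sum_\alpha y_\alpha \, c_M(P_\gamma, \alpha) \; .$$
If $c_M(P_\gamma, \alpha) \neq 0$, then $P_\gamma \leq D_\alpha$, so $\alpha$
has defect $P_\gamma$ or a defect of order greater than $|Q|$. In both cases,
$y_\alpha \geq 0$. Thus the sum is non-negative, a contradiction. This proves
(1), and also the uniqueness in (2).

For the existence, we show by downward induction on the integer
$0 \leq n \leq |D|$ that there is an element $x \in \cK(D)$, stable above
$n$, such that
$$0 \leq x \leq [1] \; , \qquad x = x_{>n} \; , \qquad
  c_D(P_\gamma, x) = a(P_\gamma) \ \mbox{ for all $P_\gamma \in \cX$ with
  $|P| > n$} \; .$$
The case $n = 0$ gives (2). For $n = |D|$, take $x = 0$. Suppose $x$ has been
found for some $n \geq 1$. For a local pointed group $Q_\delta$, let
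$\alpha(Q_\delta)$ be the point of $D$ with defect $Q_\delta$, or zero if
there is none. Note that $\alpha(Q_\delta) = 0$ implies
$c_D(Q_\delta, [1]) = 0$. Put
$$x' = x + \sum_{P_\gamma \in \cX, \ |P| = n}
  a(P_\gamma) \, \alpha(P_\gamma) \; .$$
Then $0 \leq x' \leq [1]$, and $x'$ is stable above $n$.

Let $\cR$ be a set of representatives for those $D$-conjugacy classes of
local pointed groups of order $n$ that do not meet $\cX$. For each
$Q_\delta \in \cR$, take $P_\gamma \in \cX$ and $\phi : N \to M$ as in Lemma
\ref{reps}, where $N = N_D(Q_\delta)$, and define
$a(Q_\delta) = c_M(P_\gamma, x')$. Applying Lemma \ref{key} to the stable
element $[1]$, we obtain
$$0 \leq a(Q_\delta) \leq c_M(P_\gamma, [1]) = c_D(Q_\delta, [1]) \; .$$
Since $c_D(Q_\delta, x') = 0$ for all $Q_\delta \in \cR$, it follows that the
element
$$x'' = x' + \sum_{Q_\delta \in \cR} a(Q_\delta) \, \alpha(Q_\delta)$$
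satisfies $0 \leq x'' \leq [1]$. Among the local pointed groups of order at
least $n$, only the $D$-conjugates of $Q_\delta$ can have non-zero
multiplicity in $\alpha(Q_\delta)$. So $x''$ is stable above $n$. Moreover,
for $Q_\delta \in \cR$, Theorem \ref{facts}(2) and Lemma \ref{key}, applied
now to $x'$, give
$$m(Q_\delta, x'') = m(Q_\delta, x') + |N : Q| \, c_M(P_\gamma, x')
  = m(P_\gamma, x') = m(P_\gamma, x'') \; .$$
Therefore $x''$ is stable above $n - 1$. It has the other required properties
by construction.
\end{proof}

\section{The uniform almost-source algebras of a block} \label{sblock}

We return to the notation of the introduction, with $B = \cO G b$. The fusion
system $\cF$ is saturated. An $\cF$-isomorphism $\phi : Q \to P$ is
conjugation by some $g \in G$ such that ${}^g(Q, b_Q) = (P, b_P)$, and then
$gb \in B^\times \cap B^\phi$. So the previous section applies, with $\phi$
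acting on pointed groups as conjugation by $g$. By Theorem \ref{known}(1) and
Lemma \ref{units}, an almost-source algebra $\ell B \ell$ is uniform if and
only if $[\ell]$ is stable.

Let $\cY$ be the set of local pointed groups $P_\gamma$ on $B$ such that
$P \leq D$ and $\br_P(\gamma) \subseteq \FF C_G(P) b_P$. It is closed under
$\cF$-conjugation. It is also closed under taking local pointed subgroups,
because an inclusion of local pointed groups gives an inclusion of the
associated Brauer pairs \cite[Section 40]{The95}. The block $b_D$ has a
unique simple module, so $\cY$ has a unique member $D_\lambda$ of order
$|D|$, and necessarily $D_\lambda \in \cX$. The elements of $\lambda$ are the
source idempotents. An idempotent $\ell \in B^D$ is an almost-source
idempotent if and only if $c_D(D_\lambda, [\ell]) \geq 1$ and
$m(P_\gamma, [\ell]) = 0$ for all local $P_\gamma \notin \cY$ with
$P \leq D$.

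\begin{thm} \label{class}
The equalities $a(P_\gamma) = c_D(P_\gamma, [\ell])$ define an isomorphism of
partially ordered sets between:

\noin {\bf (a)} the conjugacy classes of almost-source idempotents
$\ell \in B^D$ such that $\ell B \ell$ is uniform,

\noin {\bf (b)} the integer-valued functions $a$ on $\cX \cap \cY$ such that
$a(D_\lambda) \geq 1$ and $0 \leq a(P_\gamma) \leq c_D(P_\gamma, [b])$ for
all $P_\gamma$.
\end{thm}

\begin{proof}
Let $\ell \in B^D$ be an idempotent such that $[\ell]$ is stable. By Theorem
\ref{param}, it suffices to show that $m(-, [\ell])$ vanishes outside $\cY$
if and only if $c_D(-, [\ell])$ vanishes on $\cX - \cY$. The first condition
implies the second by Lemma \ref{marks}(1).

Suppose the first condition fails. Choose a local pointed group
$P_\gamma \notin \cY$ of greatest order such that
$m(P_\gamma, [\ell]) \neq 0$. By stability, we may assume that
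$P_\gamma \in \cX$. Some point occurring in $[\ell]$ has a defect
$R_\epsilon \geq P_\gamma$. Then $R_\epsilon \notin \cY$ and
$m(R_\epsilon, [\ell]) \neq 0$. By maximality, $R_\epsilon = P_\gamma$. So
$c_D(P_\gamma, [\ell]) \neq 0$, and the second condition fails.
\end{proof}

We can now prove Theorem \ref{exist}. Since $c_D(D_\lambda, [b]) \geq 1$, the
set in (b) has a least element, with value $1$ at $D_\lambda$ and $0$
elsewhere. Let $\ell_0$ be a corresponding idempotent. It has properties (1)
and (2), and these determine it up to conjugation.

Let $A = \ell_0 B \ell_0$. By Theorem \ref{known}(2), it remains only to show
that $\mathrm{rank}(A)/|D|$ is coprime to $p$. Write $\ell_0 = i + e$ as a
sum of orthogonal idempotents of $B^D$, with $i \in \lambda$. Then
$\br_D(e) = 0$, and we have a decomposition of permutation
$\cO(D {\times} D)$-modules
$$A = iAi \oplus iAe \oplus eA \; .$$
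Let $\phi \in \Aut(D)$ and $a \in A^\phi$. Modulo $J(\cO) A^D$, the
idempotent $e$ is a sum of relative traces from proper subgroups of $D$. By
the Frobenius relations, $ea$ and $ae$ are killed by $\br_{\Delta(\phi)}$. So
$\Delta(\phi)$ fixes no element of a stable basis of $iAe \oplus eA$. Such a
basis is bifree, so all its stabilizers have order less than $|D|$ and all
its orbits have length divisible by $p|D|$. Hence
$$\mathrm{rank}(A)/|D| \equiv \mathrm{rank}(iBi)/|D| \pmod p \; .$$
By a theorem of Puig on source algebras, in \cite[Section 44]{The95}, the
right-hand side is coprime to $p$. Theorem \ref{exist} follows.

\section{Semicharacteristic bases and Cartan matrices} \label{scartan}

This section proves Theorem \ref{converse}. Write $A = \ell B \ell$, and let
$\phi : Q \to P$ be an $\cF$-isomorphism, induced by $g \in G$ as before. The
Brauer quotient $B(P)$ is a direct product of block algebras of
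$\FF C_G(P)$. Its Cartan matrix $\Gamma$ is therefore symmetric and positive
definite. The rows and columns of $\Gamma$ are indexed by the local points of
$P$ on $B$. For an idempotent $e \in B^P$, let $\mu(e)$ be the column vector
with entries $m(P_\gamma, [e])$. Decomposing idempotents $e, f \in B^P$ into
primitive ones, we obtain
$$\dim_\FF \, (eBf)(P) = \dim_\FF \, \br_P(e) B(P) \br_P(f)
  = \mu(e)^{\mathsf T} \, \Gamma \, \mu(f) \; .$$

Put $v = \mu(\ell)$ and $w = \mu({}^g \ell)$. The map $a \mapsto a g^{-1}$ is
an isomorphism $A \to \ell B ({}^g \ell)$ carrying the action of
$\Delta(\phi)$ to that of $\Delta(P)$. The map $a \mapsto {}^g a$ is an
isomorphism $A \to ({}^g \ell) B ({}^g \ell)$ carrying the action of
$\Delta(Q)$ to that of $\Delta(P)$. The dimension of a Brauer quotient of a
permutation module is the number of fixed basis elements. Therefore
\begin{equation} \label{cartan}
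|\Omega^{\Delta(P)}| = v^{\mathsf T} \Gamma v \; , \qquad
|\Omega^{\Delta(\phi)}| = v^{\mathsf T} \Gamma w \; , \qquad
|\Omega^{\Delta(Q)}| = w^{\mathsf T} \Gamma w \; .
\end{equation}
It follows that
$$|\Omega^{\Delta(P)}| + |\Omega^{\Delta(Q)}| - 2 \, |\Omega^{\Delta(\phi)}|
  = (v - w)^{\mathsf T} \, \Gamma \, (v - w) \geq 0 \; ,$$
with equality if and only if $v = w$. The condition $v = w$ says that
$m(\phi(Q_\delta), [\ell]) = m(Q_\delta, [\ell])$ for every local point
$\delta$ of $Q$. So (c) implies that $[\ell]$ is stable, which is (a).
Theorem \ref{known}(2) says that (a) implies (b), and (b) trivially implies
(c). This proves Theorem \ref{converse}.

\section{Non-uniformity for some principal blocks} \label{sprin}

Our first counterexamples have a local pointed group in $\cY$ that is not
contained in $D_\lambda$, although one of its $\cF$-conjugates is.

\begin{pro} \label{crit}
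Let $D$ be a Sylow $p$-subgroup of $G$. Let $Q < D$ have order $p$ and be
$G$-conjugate to a subgroup $Z$ of $Z(D)$. Suppose that:

\noin {\bf (1)} $C_G(Q)$ has a normal $p$-subgroup containing its own
centralizer in $C_G(Q)$,

\noin {\bf (2)} some simple $\FF C_G(Q)$-module $T$ is free as an
$\FF(C_D(Q)/Q)$-module.

\noin Let $i \in (\cO G)^D$ be a source idempotent of the principal block.
Then $\br_Z(i) = 1$ and $\br_Q(i) T = 0$, and the source algebra
$A = i \cO G i$ is not uniform.
\end{pro}

\begin{proof}
Put $H = C_G(Z)$. By (1), $H$ has a normal $p$-subgroup $R$ with
$C_H(R) \leq R$. Since $D$ is a Sylow $p$-subgroup of $H$, we have
$R \leq D$. The algebra $(\FF H)^R$ is spanned by $Z(R)$ and by sums of
$R$-conjugacy classes of length divisible by $p$. All these elements are sent
to scalars by the map $\FF H \to \FF(H/R)$, whose kernel is nilpotent. So $1$
is the only non-zero idempotent of $(\FF H)^R$. As $\br_Z(i)$ is $D$-fixed
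and non-zero, $\br_Z(i) = 1$. Also, $\FF H$ and $\FF C_G(Q)$ each have only
one block, so $Q$ and $Z$ are $\cF$-isomorphic.

Let $\pi : (\cO G)^Q \to \End_\FF(T)$ be the composite of $\br_Q$ with the
representation on $T$. It is surjective. By (2) and Higman's criterion, there
exists $a \in (\cO G)^Q$ such that $\tr_Q^{C_D(Q)}(\pi(a)) = 1$. Put
$y = \tr_Q^D(a)$. Since $N_D(Q) = C_D(Q)$, the Mackey formula gives
$\pi(y) = 1$. On the other hand, $\br_D(y) = 0$, so $iyi$ is not a unit of
the local ring $A^D$. Hence $i - iyi$ is a unit of $A^D$. But
$\pi(i - iyi) = 0$. Therefore $\pi(i) = 0$, that is, $\br_Q(i) T = 0$.

In particular, $\br_Q(i) \neq 1$. So a stable basis $\Omega$ of $A$ satisfies
$$|\Omega^{\Delta(Q)}| = \dim_\FF \, \br_Q(i) \FF C_G(Q) \br_Q(i)
  < |C_G(Q)| = |C_G(Z)| = |\Omega^{\Delta(Z)}| \; .$$
By Theorem \ref{known}(2), $A$ is not uniform.
\end{proof}

To prove Theorem \ref{counter}(1), we check the hypotheses of the
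proposition. First let $p = 2$ and $G = \SL_3(3)$, of order
$2^4 \cdot 3^3 \cdot 13$. Every involution of $G$ is conjugate to
$z = \mathrm{diag}(-1, -1, 1)$, and $C_G(z) \cong \GL_2(3)$. Let $D$ be a
Sylow $2$-subgroup of $C_G(z)$. It is semidihedral of order $16$, with centre
$Z = \langle z \rangle$. Let $Q$ be generated by a non-central involution of
$D$. Then $C_D(Q) = Q \times Z$. The group $C_G(Q) \cong \GL_2(3)$ has a
self-centralizing normal quaternion subgroup of order $8$, with quotient
$S_3$. The only involution of that subgroup is the generator of $Q$. So $z$
maps to a transposition in $S_3$. We take $T$ to be the inflation of the
$2$-dimensional simple $\FF S_3$-module, which is projective over $\FF S_3$
and hence free over $\FF Z$.

Now let $p$ be odd. Let $Y$ be a set of size $9$ if $p = 3$, and of size $p$
if $p \geq 5$. Then $\Sym(Y)$ has a simple projective module $T$ over $\FF$.
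Indeed, the irreducible character of $S_9$ labelled by $(5,3,1)$ has degree
$162 = 2 \cdot 3^4$, and the irreducible character of $S_p$ labelled by
$(p-2, 2)$ has degree $p(p-3)/2$. Both have defect zero.

Let $G = \Sym(\mathbb{Z}/p \times Y)$ and let $Q$ be generated by the
permutation $(a, y) \mapsto (a + 1, y)$. Let $S$ be a Sylow $p$-subgroup of
$\Sym(Y)$. Since $|Y|$ is a power of $p$, the group $S$ is transitive on $Y$,
and $D = S \wr Q$ is a Sylow $p$-subgroup of $G$. We have
$C_D(Q) = Q \times S$, with $S$ embedded diagonally. A subgroup $Z$ of order
$p$ in the centre of this copy of $S$ is central in $D$ and has no fixed
points. So it is $G$-conjugate to $Q$. Finally,
$C_G(Q) \cong (\mathbb{Z}/p) \wr \Sym(Y)$. The base group is normal and
self-centralizing, and the projection to $\Sym(Y)$ maps $C_D(Q)/Q$
isomorphically onto $S$. So the inflation of $T$ satisfies hypothesis (2).
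This proves Theorem \ref{counter}(1).

For $\SL_3(3)$, the failure can be made explicit. The simple
$\FF \GL_2(3)$-modules have dimensions $1$ and $2$. For the isomorphism
$\phi : Q \to Z$, the data in (\ref{cartan}) are
$$\Gamma = \begin{pmatrix} 8 & 4 \\ 4 & 6 \end{pmatrix} , \qquad
  v = \begin{pmatrix} 1 \\ 2 \end{pmatrix} , \qquad
  w = \begin{pmatrix} 1 \\ 0 \end{pmatrix} .$$
So $\Delta(Z)$, $\Delta(\phi)$, $\Delta(Q)$ fix $48$, $16$, $8$ elements of
$\Omega$, respectively. In this case, $\Omega$ does not even contain an
$\cF$-semicharacteristic biset. In any such biset, the $\Delta(Z)$-fixed
elements form a non-empty free left $D$-set, so $\Delta(Q)$ must fix at least
$16$ elements.

No smaller defect group will serve when $p = 2$.

\begin{pro} \label{eight}
If $p = 2$ and the defect group $D$ of $b$ has order at most $8$, then the
source algebras of $B$ are uniform.
\end{pro}

\begin{proof}
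If $D$ is abelian or quaternion, then $\cF = N_\cF(D)$ and
\cite[Proposition 1.7]{BG22} applies. Let $D$ be dihedral of order $8$, with
centre $Z$, and let $i \in \lambda$. We show that $[i]$ is stable. Only the
members of $\cY$ need be considered. By Alperin's Fusion Theorem, $\cF$ is
generated by $D$-conjugation and the $\cF$-automorphisms of the two Klein
four subgroups. Each subgroup of order at least $4$ is alone in its
$\cF$-isomorphism class and is $\cF$-centric, so it underlies just one member
of $\cY$. Thus $[i]$ is stable above $2$. On a subgroup of order at most $2$
that is not $\cF$-isomorphic to $Z$, every $\cF$-morphism is a
$D$-conjugation. It remains to treat the $\cF$-isomorphism class of $Z$.

The fusion system of $b_Z$ is $C_\cF(Z)$, in which every automorphism group
is a $2$-group. So $b_Z$ is nilpotent. Let $T$ be its simple module and
$Z_\gamma$ the corresponding member of $\cY$. The map
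$\br_Z : (\cO G)^D \to (\FF C_G(Z))^D$ is surjective, so $\br_Z(i)$ is a
source idempotent of $b_Z$. By Puig \cite{Pui88}, the corresponding source
algebra is $\End_\FF(V) \otimes \FF D$, where $V \cong \br_Z(i) T$ is an
indecomposable $\FF D$-module with vertex $D$.

Now $T$ is the only simple module of a block of $C_G(Z)/Z$ with Klein four
defect group. By Craven--Eaton--Kessar--Linckelmann \cite{CEKL11}, a source
algebra of a block with Klein four defect group is the group algebra of that
group, or $\FF A_4$, or the principal block algebra of $\FF A_5$. Here the
first case holds, so $T$ has trivial source. Hence $V \cong \FF$ and
$m(Z_\gamma, [i]) = \dim_\FF V = 1$.

Let $Q_\delta \neq Z_\gamma$ be $\cF$-conjugate to $Z_\gamma$. Then
$N = N_D(Q_\delta) = C_D(Q)$ has order $4$, and the isomorphism $Q \to Z$
extends to an $\cF$-isomorphism $N \to M$. Since $c_D(Q_\delta, [i]) = 0$,
Lemma \ref{key} gives $1 - m(Q_\delta, [i]) = 2 \, c_M(Z_\gamma, [i])$. The
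right-hand side is even and non-negative, so $m(Q_\delta, [i]) = 1$.
\end{proof}

\section{Non-uniformity by tensor induction} \label{sten}

The remaining examples use another obstruction. If a source algebra is
uniform, then $\cF$-conjugate elements of $D$ act as similar operators on
each of its modules. We shall build modules violating that condition. The use
of extraspecial groups and tensor induction to realize endo-permutation
modules as sources is familiar from work of Dade and of Mazza
\cite{Maz03}.

Let $q = p$ if $p$ is odd, and $q = 4$ if $p = 2$. Let $C$ be cyclic of order
$q$. Choose an odd prime $r \equiv -1 \pmod q$. Let $E$ be the extraspecial
group with underlying set $\FF_r^2 \times \FF_r$ and multiplication
$$(v, a)(v', a') = (v + v', \, a + a' + \det(v, v')) \; .$$
The group $\SL_2(r)$ acts on $E$ through the first coordinate. Embed $C$ in
a non-split torus of $\SL_2(r)$, so that $C$ acts freely on
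$\FF_r^2 - \{0\}$. Let $W$ be a simple $\FF E$-module of dimension $r$. It is
determined by its central character, so it is $C$-stable. As $C$ is cyclic,
$W$ extends to $E \rtimes C$.

The images of the elements $(v, 0)$ form a basis of $\End_\FF(W)$. Hence, as
an $\FF C$-module, $W \otimes W^*$ is the direct sum of $\FF$ and a free
module. Any non-free summand $J$ of $W$ yields a non-free summand
$J \otimes J^*$. So, as an $\FF C$-module, $W$ is the direct sum of a free
module and a single non-free indecomposable module $J$. Since
$r \equiv -1 \pmod q$, we have $\dim_\FF J = q - 1 \geq 2$. All
$\FF C$-modules are self-dual, and therefore
\begin{equation} \label{powers}
W^{\otimes k} \cong
\begin{cases}
\FF \oplus (\mbox{free}) & \mbox{if $k$ is even,} \\
J \oplus (\mbox{free}) & \mbox{if $k$ is odd.}
\end{cases}
\end{equation}
For a homomorphism $\pi : D \to C$, let $W_\pi$ denote $W$ regarded as an
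$\FF D$-module via $\pi$.

\begin{pro} \label{tensor}
Let $L$ be a finite group with a Sylow $p$-subgroup $D$ and a normal
$p$-subgroup $R$. Put $N = N_L(D)$. Suppose that $C_L(R) = R$ and that
$D \cap {}^g D = R$ for all $g \in L - N$. Given homomorphisms
$\pi_1, \ldots, \pi_n : D \to C$, form the $\FF D$-modules
$$X_0 = W_{\pi_1} \otimes \cdots \otimes W_{\pi_n} \; , \qquad
  X = \bigotimes_{gD \subseteq N} {}^g X_0 \; .$$
Suppose also that:

\noin {\bf (1)} $X$ has an $R$-stable basis containing an $R$-fixed element,

\noin {\bf (2)} $X$ has an indecomposable summand $V$, of dimension coprime
to $p$, such that the kernel of the action of $R$ on $V$ is not normal in
$L$.

\noin Then there is a semidirect product $G = K \rtimes L$, with $K$ an
$r$-group, such that $\cO G$ has a block with defect group $D$ and
non-uniform source algebras.
\end{pro}

\begin{proof}
Let $D$ act on $E^n$ via $(\pi_1, \ldots, \pi_n)$. Then $X_0$ is a module for
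$E^n \rtimes D$, simple on restriction to $E^n$. Let $g_1, \ldots, g_t$
represent the left cosets of $D$ in $L$. Put $K = (E^n)^t$ and
$U = X_0^{\otimes t}$. For $g \in L$, write $g g_k = g_{\sigma(k)} d_k$ with
$d_k \in D$. We let $g$ act on both $K$ and $U$ by applying $d_k$ to the
$k$-th factor and moving that factor to position $\sigma(k)$. This makes $U$
a module for $G = K \rtimes L$. Its restriction to $K$ is simple. Its
restriction to $L$ is the tensor induced module
$\Ten_D^L(X_0) \cong \Ten_N^L(\Ten_D^N(X_0))$.

The restriction of $\Ten_D^N(X_0)$ to $D$ is $X$. For $g \in L - N$, we have
$D \cap {}^g N = D \cap {}^g D = R$. So the Mackey formula for tensor
induction \cite[3.15.2]{Ben91} gives
$$\Res_D(U) \cong X \otimes \bigotimes_{DgN \neq N}
  \Ten_R^D({}^g \Res_R(X)) \; .$$
By (1), each factor after the first has a $D$-stable basis with a fixed
element, hence a trivial summand. Therefore $X$ and $V$ are summands of
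$\Res_D(U)$.

Since $K$ is a $p'$-group, $\End_\FF(U)$ is a direct factor of the
$D$-algebra $\FF K$. So the map $(\cO G)^D \to \End_{\FF D}(U)$ is
surjective, already on $(\cO K)^D$. Lift a projection onto $V$ to a primitive
idempotent $i \in (\cO G)^D$. The trace of $i$ on $U$ is non-zero, by (2),
whereas every element of $\ker(\br_D)$ has trace zero on $U$. Thus
$\br_D(i) \neq 0$. As $D$ is a Sylow $p$-subgroup of $G$, it follows that $i$
is a source idempotent of a block $b$ with defect group $D$. Let $\cF$ be the
associated fusion system and $A = i \cO G i$.

We claim that every $g \in L$ induces an $\cF$-automorphism of $R$. Let $e$
be the block of $\cO K$ acting as the identity on $U$. It is central in
$\cO G$, so $i \leq e$ and $0 \neq \br_R(i) \leq \br_R(e)$. The algebra
$\cO K e$ is a matrix algebra with an $R$-stable basis. Its non-zero Brauer
quotient $\FF C_K(R) \br_R(e)$ is therefore a matrix algebra
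\cite[28.6]{The95}. Hence $\br_R(e)$ is a block of $C_K(R)$, and also of
$C_G(R) = C_K(R) \times R$. So $b_R = \br_R(e)$, which is fixed by $L$. The
claim follows.

Suppose $A$ is uniform. Let $\phi$ be the automorphism of $R$ induced by an
element of $L$. By Theorem \ref{known}(1), there is a unit $u$ of $A$ with
$u y = \phi(y) u$ for all $y \in R$. Since $u$ acts invertibly on
$iU \cong V$, the automorphism $\phi$ preserves the kernel of $R$ on $V$.
This contradicts (2).
\end{proof}

We now prove Theorem \ref{counter}(2). Choose a prime $s \equiv 1 \pmod q$.
Embed $C$ in $\FF_s^\times$, and let the Frobenius group
$H = \FF_s \rtimes C$ act on $\FF_s$ by affine maps. Let $R$ be the group of
all functions $\FF_s \to C$, and put $L = R \rtimes H$ and $D = R \rtimes C$.
Then $L$ is solvable, $D$ is a self-normalizing Sylow $p$-subgroup,
$C_L(R) = R$, and $D \cap {}^g D = R$ for $g \notin D$. Since $C$ fixes
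$0 \in \FF_s$, we can define homomorphisms $D \to C$ by
$$\pi_1(fc) = f(0) \; , \qquad \pi_2(fc) = f(0) \, c \qquad
  (f \in R, \ c \in C) \; .$$
They agree on $R$, so $X = W_{\pi_1} \otimes W_{\pi_2}$ satisfies hypothesis
(1) of the proposition, by (\ref{powers}). The map
$(\pi_1, \pi_2) : D \to C \times C$ is surjective. Hence the summand
$V = J \otimes J$ has a $1$-dimensional $D$-fixed subspace and is
indecomposable. Its dimension $(q-1)^2$ is coprime to $p$. The functions with
$f(0) = 1$ act trivially on $V$, and their $L$-conjugates generate $R$. But
$R$ acts non-trivially on $V$, since a generator of $C$ acts non-trivially on
$J \otimes J \cong \End_\FF(J)$. So hypothesis (2) holds. The resulting group
$K \rtimes L$ is solvable, as required.

This example also shows that uniformity of source algebras is not preserved
by basic Morita equivalences. Indeed, taking $\cO = \FF$, we have
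$\FF G e \cong \End_\FF(U) \otimes \FF L$. The bimodule $U \otimes \FF L$
induces a Morita equivalence, and it has a diagonal vertex and an
endo-permutation source. By the first paragraph of the proof of Proposition
\ref{crit}, $\FF L$ is its own source algebra, and $L$ is a stable basis of
units. This conflicts with the invariance asserted in
\cite[Section 5]{CT22} and invoked in \cite{CT26}. That section also asserts
that corresponding local pointed groups have equal multiplicities on the two
source algebras. The latter assertion already fails for the trivial subgroup
when a nilpotent block has source algebra $\End_\FF(V) \otimes \FF D$ with
$\dim_\FF V > 1$.

It remains to prove Theorem \ref{counter}(3). The case $p = 2$ was settled in
Section \ref{sprin}. Let $p$ be odd. Groups of order at most $p^2$ are
abelian, so \cite[Proposition 1.7]{BG22} gives the lower bound. For an
example with $|D| = p^3$, let $R = \FF_p^2$ and $L = R \rtimes \SL_2(p)$. Let
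$D$ consist of the elements
$$d = \begin{pmatrix} v_1 \\ v_2 \end{pmatrix} \cdot
  \begin{pmatrix} 1 & \tau \\ 0 & 1 \end{pmatrix} .$$
Then $L$, $D$, $R$ are as in Proposition \ref{tensor}. Identify $C$ with the
additive group $\FF_p$, and define homomorphisms $\xi, \eta : D \to C$ by
$\xi(d) = v_2$ and $\eta(d) = \tau$. Take $n = 1$ and $\pi_1 = \xi + \eta$.
The matrices $\mathrm{diag}(a, a^{-1})$ represent the cosets of $D$ in
$N_L(D)$, so
$$X \cong \bigotimes_{a \in \FF_p^\times} W_{a^{-1} \xi + a^2 \eta} \; .$$
All the generators of $C$ act on $W$ with the same Jordan type. The group $R$
acts on $X$ through $\xi$, non-trivially on each of the $p - 1$ factors. So
(\ref{powers}) yields hypothesis (1). Since $\dim_\FF X = r^{p-1}$, we can
choose an indecomposable summand $V$ of dimension coprime to $p$.

Choose $d \in D$ with $(\xi(d), \eta(d)) = (0, 1)$, and $y \in R$ with
$\xi(y) = -1$. The element $d$ acts non-trivially on all $p - 1$ factors. By
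(\ref{powers}), its Jordan blocks on $X$ have sizes $1$ and $p$. So $d$ has a
Jordan block of size $1$ on $V$. The element $yd$ acts trivially on precisely
the factors with $a^3 = 1$, of which there are one or three. So it acts
non-trivially on an odd number of factors, and its Jordan blocks have sizes
$p - 1$ and $p$. Therefore $y$ acts non-trivially on $V$. The kernel of $R$
on $V$ is thus $R \cap \ker(\xi)$, which has order $p$ and is not normal in
$L$. Hypothesis (2) holds, and Proposition \ref{tensor} completes the proof
of Theorem \ref{counter}.

\end{document}
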